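\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dDiff}{\mathrm{Diff}^{\delta}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BSG}{\mathrm{BS}\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
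\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Mapping class groups and discrete diffeomorphisms]
{Mapping class groups and discrete diffeomorphisms with marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the compact oriented surfaces with marked points for which the
cohomology of the mapping class group, with arbitrary twisted coefficients,
splits off the cohomology of the discrete diffeomorphism group. They are the
surfaces of genus at most two and those of genus three with nonempty boundary.
The case of the disk answers a question of Nariman. For coefficients of finite
exponent we prove the splitting for all surfaces in all degrees, together with
its analogue for all compact oriented manifolds of higher dimension.
\end{abstract}
\maketitle

\section{Statement of the results}

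Let $M$ be a compact connected oriented smooth manifold of dimension $d\geq2$,
and let $\z$ be a set of $n\geq0$ points in its interior. We denote by
$\Diff(M,\z)$ the group of orientation preserving $C^\infty$-diffeomorphisms
that preserve $\z$ and are the identity near $\partial M$. It carries the
$C^\infty$-topology, and $\dDiff(M,\z)$ is the underlying discrete group. When
$M=S$ is a surface, we put $\Mod(S,\z)=\pi_0\Diff(S,\z)$. Our subject is the map
\[
\pi^*\colon H^*(\Mod(S,\z);A)\longrightarrow H^*(\dDiff(S,\z);A)
\]
induced by the projection $\pi\colon\dDiff(S,\z)\to\Mod(S,\z)$, where $A$ is a
$\Mod(S,\z)$-module.

A nonzero class in the kernel of $\pi^*$ prevents $\pi$ from having a section.
Morita \cite{Mor87} found such classes for closed surfaces of large genus: the
rational Miller--Morita--Mumford classes $\kappa_i$ with $i\geq3$ vanish on flat
bundles. For the disk, $\Mod(\bD^2,\z)$ is the braid group. Salter and Tshishiku
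\cite{ST16} ruled out a section for $n\geq5$, and Chen \cite{Che19} did the same
for homeomorphisms when $n\geq6$. Both arguments are dynamical. In the opposite
direction, Nariman \cite[Theorem 1.1]{NarA} proved that, with constant
coefficients, the cohomology of the braid group splits off that of the larger
group $\dDiff(\bD^2-\z,\partial\bD^2)$, whose elements need not be
differentiable at $\z$. He left open whether this holds for $\dDiff(\bD^2,\z)$
\cite[Section 2.2]{NarA}.

\subsection{Splitting with arbitrary coefficients}
We answer this question for every surface.

\begin{thm}\label{main}
Let $S$ have genus $g$ and let $\z$ be nonempty. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The map $\pi^*$ is split injective in all degrees, for every
$\Mod(S,\z)$-module $A$.
\item The map $\pi^*$ is injective on $H^4(\Mod(S,\z);\bQ)$.
\item Either $g\leq2$, or $g=3$ and $\partial S\neq\emptyset$.
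\end{enumerate}
When they hold, $\pi^*$ has a left inverse that is natural in $A$ and preserves
cup products.
\end{thm}

\begin{rem}
The map $\pi$ factors through $\dDiff(S-\z,\partial S)$, so a splitting for
marked points gives one for punctures. Thus the case $S=\bD^2$ with constant
coefficients already implies \cite[Theorem 1.1]{NarA}.
\end{rem}

The obstructions in higher genus disappear on the surface braid group
$\mathrm{Br}_n(S)$. Let $\mathcal P\colon\mathrm{Br}_n(S)\to\Mod(S,\z)$ be the
point-pushing homomorphism.

\begin{thm}\label{push}
For every $S$, every $n\geq1$ and every $\Mod(S,\z)$-module $A$, there is a map
$\alpha\colon H^*(\dDiff(S,\z);A)\to H^*(\mathrm{Br}_n(S);A)$ with
$\alpha\circ\pi^*=\mathcal P^*$.
\end{thm}

For punctures, constant coefficients and $S\neq S^2$, this is proved in
\cite{NarA}. Bestvina, Church and Souto \cite{BCS13} used Milnor's inequality to
show that $\mathcal P$ itself does not lift to $\dDiff(S,\z)$ when $S$ is closed
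and $g\geq2$. Our method also applies without marked points.

\begin{thm}\label{closed}
If $S$ is closed of genus $g\leq3$ and $\z=\emptyset$, then $\pi^*$ is split
injective in each degree, for every $\Mod(S)$-module $A$.
\end{thm}

\begin{rem}
This fails for $g\geq5$, because $\kappa_{g-2}$ is rationally nonzero
\cite{Fab99} and lies in the kernel by Morita's theorem. We do not decide the
unmarked case $g=4$. A splitting there would show that $\kappa_2$ is rationally
nonzero on flat bundles, which is an open problem of Kotschick and Morita
\cite{KM05}; see \cite{Nar26} for its counterpart in continuous cohomology.
\end{rem}

\subsection{Splitting with torsion coefficients}
Milnor \cite{Mil83} showed that for a Lie group $G$ with finitely many
components, the map $\B G^\delta\to\B G$ is injective on cohomology with finite
or integer coefficients. For diffeomorphism groups of surfaces without marked
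points, Nariman \cite{NarB} proved injectivity with $\bF_p$-coefficients in
degrees at most $(2g-2)/3$. He also obtained a stable splitting theorem for
connected sums of copies of $S^k\times S^k$ \cite{NarC}. These results rest on a
description of the stable homology by an infinite loop space. We show that no
stable range is needed, and that the manifold can be arbitrary.

\begin{thm}\label{torsion}
For every $(M,\z)$ and every $\pi_0\Diff(M,\z)$-module $A$ of finite exponent,
the map
\[
H^*(\B\Diff(M,\z);A)\longrightarrow H^*(\B\dDiff(M,\z);A)
\]
is split injective in all degrees.
\end{thm}

\begin{cor}\label{integral}
For every surface $S$ and every $n\geq0$, the map $\pi^*$ is split injective if
$A$ has finite exponent, and injective if $A$ is finitely generated as an
abelian group. In particular, $H^*(\Mod(S,\z);\bZ)$ injects into
$H^*(\dDiff(S,\z);\bZ)$.
\end{cor}

\subsection{A geometric form of the splitting}
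A bundle with structure group $\Diff(S,\z)$ is \emph{flat} if the group reduces
to $\dDiff(S,\z)$. Over a manifold, this means that there is a foliation
transverse and complementary to the fibers, horizontal near their boundary, for
which the marked points sweep out a union of leaves. We always write $e$ for the
Euler class of the vertical tangent bundle.

\begin{thm}\label{bordism}
Let $E\to X$ be an $S$-bundle with structure group $\Diff(S,\z)$ over a closed
oriented manifold. If $e^2=0$ in $H^4(E;\bQ)$, then it is bordant, as such a
bundle, to a flat one. The hypothesis always holds when $(S,\z)$ satisfies
Theorem~\ref{main}{\rm(c)} and is not a sphere with one or two marked points.
\end{thm}

Closed leaves of flat bundles over two-dimensional bases were studied by Bowden
\cite{Bow11}.

The general strategy is that of \cite{NarA}: use Mather--Thurston theory to
replace $\B\dDiff$ by a space of tangential structures, and find a section of
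the latter. The section in \cite{NarA} comes from the horizontal foliation of a
product bundle. The marked points do not follow its leaves, and in positive
genus the universal bundle is not a product. We construct our sections from the
vertical tangent bundle alone.

\section{Splitting of the groups $H^*(\dDiff(S,\z);A)$}

Throughout, $G=\Diff(M,\z)$ and $L=\mathrm{GL}_d^+(\bR)$. Fibers are homotopy
fibers. We replace maps by fibrations and spaces by CW complexes when needed.
Note that $\B L$ is simply connected.

\subsection{Background from foliation theory}
Let $\mathrm S\Gamma_d$ be Haefliger's groupoid of germs of orientation
preserving diffeomorphisms of $\bR^d$. The derivative gives a map
$\nu\colon\BSG_d\to\B L$, whose fiber we call $F$. The foliation by points of an
oriented $d$-manifold lifts its tangent bundle to $\BSG_d$; we call this lift
$s_0$. More generally, the Haefliger structure on the total space of a flat
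bundle lifts the vertical tangent bundle to $\BSG_d$. We use two classical
results \cite{Hae71,Thu74,Mat11}, in the form recalled in
\cite[Section 1.2]{NarB}.

\begin{thm}[Haefliger, Thurston]\label{conn}
The space $F$ is $(d+1)$-connected.
\end{thm}

\begin{thm}[Mather, Thurston]\label{MT}
Let $N$ be a compact oriented $d$-manifold and let $K$ be the topological group
of its orientation preserving diffeomorphisms that are the identity near
$\partial N$. The Haefliger structure of a flat bundle defines a map from the
fiber of $\B K^\delta\to\B K$ to the space of lifts of $TN$ to $\BSG_d$ that
agree with $s_0$ on $\partial N$. This map is an integral homology isomorphism.
\end{thm}

\subsection{Bundle maps with marked points}
Consider fibrations $B_0\to B\to\B L$. Let $\gamma_B$ be the pullback to $B$ of
the universal vector bundle, and fix a bundle map
$\ell\colon TM|_{\partial M}\to\gamma_B$. In our applications $B$ receives a map
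from $\BSG_d$, and $\ell$ is induced by $s_0$.

\begin{defn}
Let $\Bun(B,B_0)$ be the space of bundle maps $TM\to\gamma_B$ that extend
$\ell$, together with a lift to $B_0$ of the underlying map $\z\to B$. The group
$G$ acts on it by precomposition, and we put
\[
\cN(B,B_0)=\Bun(B,B_0)\hq G.
\]
\end{defn}

A map $f\colon X\to\B G$ classifies an $M$-bundle $E\to X$. It contains
$X\times\partial M$ and an $n$-sheeted covering $Z\to X$ formed by the marked
points. A lift of $f$ to $\cN(B,B_0)$ amounts to a lift of the vertical tangent
bundle $E\to\B L$ to $B$, equal to $\ell$ on $X\times\partial M$, and a further
lift to $B_0$ over $Z$.

Let $\cG$ be the discrete group of germs of orientation preserving
diffeomorphisms of $(\bR^d,0)$. It is an isotropy group of
$\mathrm S\Gamma_d$, so there is a map $\B\cG\to\BSG_d$. Taking germs maps the
action groupoid $G^\delta\ltimes M$ to the groupoid of germs of orientation
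preserving local diffeomorphisms of $M$ with an open collar attached. The latter
is Morita equivalent to $\mathrm S\Gamma_d$, and the resulting map
$M\hq G^\delta\to\BSG_d$ is the Haefliger structure of the universal flat
bundle. On $G^\delta\ltimes\partial M$ this functor factors through the
projection to $\partial M$. On $G^\delta\ltimes\z$ it factors through the
discrete groupoid of germs between points of $\z$, which maps to $\cG$ by a
choice of charts. We therefore have a map over $\B G$
\[
m\colon\B G^\delta\longrightarrow\cN(\BSG_d,\B\cG).
\]

\begin{prop}\label{marked}
The map $m$ induces an integral homology isomorphism on fibers over $\B G$.
Hence it is an isomorphism on homology and cohomology with coefficients in any
$\pi_0G$-module.
\end{prop}

\begin{proof}
Choose disjoint oriented charts centered at the points of $\z$. Germs and
derivatives at $\z$ give a map of extensions
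\[
\begin{array}{ccccc}
K&\longrightarrow&G^\delta&\longrightarrow&\cG\wr\fS_n\\
\downarrow&&\downarrow&&\downarrow\\
G_1&\longrightarrow&G&\longrightarrow&L\wr\fS_n ,
\end{array}
\]
where $\fS_n$ is the symmetric group and $K$, $G_1$ are the kernels. The maps on
the right are onto by the disk theorem, since $M$ is connected and $d\geq2$, and
the lower one has local sections. Let $\Phi_1$, $\Phi$ and $F_0$ be the fibers
of $\B K\to\B G_1$, $\B G^\delta\to\B G$ and $\B\cG\to\B L$. The diagram gives a
fibration sequence $\Phi_1\to\Phi\to F_0^n$, whose base is connected.

The space of bundle maps $TM|_\z\to\gamma_{\B\cG}$ is a model for $F_0^n$.
Restriction to $\z$ thus gives a second fibration sequence
\[
\Lambda\longrightarrow\Bun(\BSG_d,\B\cG)\longrightarrow F_0^n,
\]
where $\Lambda$ is the space of lifts of $TM$ to $\BSG_d$ that agree with $s_0$
on $\partial M\cup\z$. The map $m$ sends the first sequence to the second and
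covers the identity of $F_0^n$, because its lift to $\B\cG$ over $Z$ is defined
by the same homomorphism $G^\delta\to\cG\wr\fS_n$. By the Serre spectral
sequence, it is enough to show that $\Phi_1\to\Lambda$ is a homology
isomorphism.

Let $M_j$ be the complement of the open balls of radius $1/j$ in the charts, and
let $K_j=\Diff(M_j,\emptyset)\subset G_1$. Then $K=\bigcup_jK_j^\delta$. The
space of embeddings of $n$ disjoint disks in the interior of $M$ with prescribed
$1$-jets at their centers is weakly contractible. So, by isotopy extension, each
inclusion $K_j\to G_1$ is a weak equivalence. It follows that $\Phi_1$ is the
homotopy colimit over $j$ of the fibers of $\B K_j^\delta\to\B K_j$. On the
$j$-th of these, our map is that of Theorem~\ref{MT} for $M_j$, followed by
extension by $s_0$ over the balls. This extension is a weak equivalence onto
$\Lambda$, as the balls retract to $\z$. Homology commutes with the colimit,
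which proves the first assertion. The second follows from the Serre spectral
sequence over $\B G$.
\end{proof}

We shall modify $B_0$ by means of the following observation.

\begin{lem}\label{change}
Let $R$ be $\bZ$ or $\bF_p$. If a map $B_0\to B_0'$ over $B$ has $R$-acyclic
fibers, then so does $\cN(B,B_0)\to\cN(B,B_0')$.
\end{lem}

\begin{proof}
Each fiber of the second map is a product of $n$ fibers of the first.
\end{proof}

\subsection{Lifting plane bundles}
For the rest of this section $M=S$ is a surface, so that $\B L\simeq K(\bZ,2)$.
Let $W$ be the plus construction of $\B\SL_2(\bR)^\delta$ with respect to the
whole perfect group $\SL_2(\bR)$. Viewing linear maps as germs, form the
homotopy pushout
\[
\B\cG^+=\B\cG\cup_{\B\SL_2(\bR)^\delta}W.
\]
The map $\B\cG\to\B\cG^+$ is a pushout of an acyclic map, so it has acyclic
fibers. Since $\BSG_2$ is simply connected, $\B\cG\to\BSG_2$ extends over
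$\B\cG^+$. Put
\[
\cN^+=\cN(\BSG_2,\B\cG^+).
\]
By Proposition~\ref{marked} and Lemma~\ref{change}, the map
$\B G^\delta\to\cN^+$ is an isomorphism on homology and cohomology with
coefficients in any $\pi_0G$-module. A lift of $f\colon X\to\B G$ to $\cN^+$
therefore factors $f^*$ as
\begin{equation}\label{factor}
H^*(\B G;A)\longrightarrow H^*(\B G^\delta;A)\cong H^*(\cN^+;A)
\longrightarrow H^*(X;A).
\end{equation}
These maps are natural in $A$ and preserve cup products.

To produce lifts we start, as Bott and Heitsch \cite{BH72} did, from rotations
of finite order. Let $P_1=\B(\bQ/\bZ)$, where
$\bQ/\bZ\subset\SO(2)\subset\SL_2(\bR)$. The fiber of $P_1\to\B L$ is
$K(\bQ,1)$. For odd $k$ we use the rational sphere $S^k_\bQ$, the telescope of
self-maps of $S^k$ of degrees $2,3,4,\dots$, as a model for $K(\bQ,k)$.
Inductively, obtain $P_{k+1}$ from $P_k$ by attaching a cone on the fiber of
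$P_k\to\B L$, and send the cone to the base point of $\B L$.

\begin{lem}\label{ganea}
The fiber of $P_k\to\B L$ is $S^{2k-1}_\bQ$. An oriented plane bundle over a CW
complex lifts to $P_k$ if and only if the $k$-th power of its Euler class is
rationally zero.
\end{lem}

\begin{proof}
By Ganea's theorem \cite{Gan65}, coning off the fiber replaces it by its join
with $\Omega\B L\simeq S^1$, that is, by its double suspension. This gives the
first claim. Hence $P_k$ is the fiber of a map $\B L\to K(\bQ,2k)$ representing
$ce^k$ for some $c\in\bQ$. By construction the rational homology of $P_k$
vanishes above degree $2k-2$. So $e^k$ dies in $P_k$, and $c\neq0$.
\end{proof}

\begin{lem}\label{P2}
There is a map $P_2\to W$ over $\B L$.
\end{lem}

\begin{proof}
The space $W$ is simply connected, and
$\pi_2W=H_2(\SL_2(\bR)^\delta;\bZ)$. The Euler class maps this group onto
$\pi_2\B L=\bZ$ \cite{Mil58}, and the kernel is divisible by a theorem of Sah
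and Wagoner \cite{SW77} (see also \cite{Mil83}). Thus the fiber $V$ of
$W\to\B L$ is simply connected and $\pi_2V$ is divisible. Since $S^1_\bQ$ is a
$2$-dimensional complex,
\[
[S^1_\bQ,V]=H^2(S^1_\bQ;\pi_2V)=\mathrm{Ext}(\bQ,\pi_2V)=0.
\]
The map $P_1\to W$ is therefore null-homotopic on fibers over the base point. A
null-homotopy extends it over the cone.
\end{proof}

\begin{prop}\label{lift}
Let $f\colon X\to\B G$ classify the bundle $E\to X$. Then $f$ lifts to $\cN^+$
in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $e^2=0$ in $H^4(E;\bQ)$, and either $S$ is closed or $X$ is a finite
complex.
\item $e^3=0$ in $H^6(E;\bQ)$, the surface is closed, $\z=\emptyset$, and $X$ is
a finite complex.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemmas~\ref{ganea} and~\ref{P2}, the vertical tangent bundle has a lift
\[
E\longrightarrow P_2\longrightarrow W\longrightarrow\B\cG^+
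\longrightarrow\BSG_2 .
\]
In particular it comes with a lift to $\B\cG^+$ over $Z$. If $S$ is closed, we
are done. Otherwise we must arrange the boundary condition. A trivialization of
$TS|_{\partial S}$ identifies lifts over $X\times\partial S$ with maps
$X\times\partial S\to F$. Our lift becomes a map that factors through $S^3_\bQ$.
As $X\times\partial S$ is a finite complex, it factors up to homotopy through a
finite stage of the telescope, which is equivalent to $S^3$. The lift $\ell$
becomes a map that factors through $\partial S$. Since $F$ is $3$-connected,
both maps are null-homotopic. By homotopy extension we can deform the lift on
$E$, relative to $Z$, until it equals $\ell$ on $X\times\partial S$.

(ii) The vertical tangent bundle lifts to $P_3=P_2\cup CS^3_\bQ$. Since $E$ is
equivalent to a finite complex, it lifts to $P_2\cup CT$ for a finite stage
$T\simeq S^3$ of the telescope. The map $P_2\to\BSG_2$ from (i) restricts to a
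map $T\to F$, which is null-homotopic. So it extends to a map
$P_2\cup CT\to\BSG_2$ over $\B L$.
\end{proof}

\subsection{The square of the Euler class}
Call $(S,\z)$ \emph{exceptional} if it is a sphere with $n\leq2$ or a torus with
$n=0$. In these cases $\pi$ has a section, given by rotations or by linear
automorphisms. In all other cases $\B G\simeq\B\Mod(S,\z)$
\cite{Sma59,EE69,ES70}. We also recall that $\B\Mod(S,\z)$ has a model with
finite skeleta, and a finite model if $\partial S\neq\emptyset$ (see
\cite{Iva02}).

Cohomology in this subsection is rational. For $g\geq2$, let $\cC$ be the total
space of the universal bundle of closed surfaces of genus $g$. Let $\cC^2$ be
its fiber square, and write $\Delta$ both for the diagonal and for its dual
class. The spaces $\cC$ and $\cC^2-\Delta$ have the cohomology of the moduli
spaces $\cM_{g,1}$ and $\cM_{g,2}$. Put $\psi=-e$, and let $\psi_i$ be this
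class at the $i$-th point. Fiber integration on $\cC$ sends $\psi$, $\psi^2$,
$\psi^3$ to $2g-2$, $\kappa_1$, $\kappa_2$. We need the following known facts.

\begin{enumerate}[(T1)]
\item $\psi^g=0$ in $H^*(\cM_{g,1})$ (Looijenga \cite{Loo95}).
\item The classes $\psi_1^2,\dots,\psi_n^2$ are linearly independent in
$H^4(\cM_{3,n})$, and $\psi_1\psi_2=\frac56(\psi_1^2+\psi_2^2)$ in
$H^4(\cM_{3,2})$ (Buryak, Shadrin and Zvonkine \cite[Theorem 1.1]{BSZ16}).
\item In $H^4(\cM_4)$ one has $\kappa_1^2=\frac{32}{3}\kappa_2\neq0$ (Faber
\cite{Fab99}; see also \cite[Sections 1.2 and 2]{BSZ16}).
\item $H^2(\cM_{4,n})$ is spanned by $\kappa_1,\psi_1,\dots,\psi_n$ (Harer; see
\cite{AC09}).
\end{enumerate}

Let $\Sigma_{g,1}$ be the surface of genus $g$ with one boundary circle, and let
$U_g$ be the total space of the universal $\Sigma_{g,1}$-bundle. Then
$U_g\simeq\B\Diff(\Sigma_{g,1},\{\mathrm{pt}\})$. Fixing a disk in a closed
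surface is homotopically the same as fixing a nonzero tangent vector. So $U_g$
is equivalent to the circle bundle over $\cC^2-\Delta$ with Euler class
$-\psi_2$, and $e$ corresponds to $-\psi_1$.

\begin{lem}\label{threefour}
The class $e^2$ is zero in $H^4(U_3)$ and nonzero in $H^4(U_4)$.
\end{lem}

\begin{proof}
On $U_3$ we have $\psi_2=0$, so (T2) gives $\psi_1^2=0$.

Now let $g=4$. We first note that $\psi^2$ and $\kappa_1\psi$ are linearly
independent in $H^4(\cC)$. Indeed, suppose $x\psi^2+y\kappa_1\psi=0$.
Integrating this relation and its product with $\psi$, and using (T3), gives
$x+6y=0$ and $x+\frac{32}3y=0$. It follows that $\psi$ and $\kappa_1$ are
independent too.

Suppose that $\psi_1^2$ vanishes on $U_4$. By the Gysin sequence it is a
multiple of $\psi_2$ on $\cC^2-\Delta$. From (T4) and the exact sequence
$H^2(\Delta)\to H^4(\cC^2)\to H^4(\cC^2-\Delta)$, we obtain a relation
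\begin{equation}\label{relation}
\psi_1^2=\psi_2(a\psi_1+b\psi_2+c\kappa_1)+\Delta\,(u\psi_1+v\kappa_1)
\end{equation}
in $H^4(\cC^2)$ with rational coefficients. Integrate it over the first point,
integrate it over the second point, and restrict it to the diagonal, where
$\Delta$ becomes $-\psi$. The three results are
\begin{align*}
\kappa_1&=(6a+u)\psi+v\kappa_1,\\
0&=(6a+u)\psi+(b+6c+v)\kappa_1,\\
\psi^2&=(a+b-u)\psi^2+(c-v)\kappa_1\psi .
\end{align*}
Hence $v=c=1$, $b=-7$, $a=8/7$ and $u=-48/7$. Finally, multiply
\eqref{relation} by $\psi_1\psi_2$ and integrate over both points:
\[
6\kappa_2=(a+6c+v)\kappa_1^2+(6b+u)\kappa_2 .
\]
This says that $57\kappa_1^2=384\kappa_2$. But (T3) says that
$57\kappa_1^2=608\kappa_2$ and $\kappa_2\neq0$, a contradiction.
\end{proof}

\begin{lem}\label{vanish}
If $(S,\z)$ is not exceptional and $S$ satisfies Theorem~\ref{main}{\rm(c)},
then $e^2=0$ on the total space $E$ of the universal bundle over $\B G$.
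\end{lem}

\begin{proof}
If $\partial S\neq\emptyset$, then $S$ embeds in $\Sigma_{3,1}$. Extending
diffeomorphisms by the identity gives a map $E\to U_3$ that preserves $e$, and
Lemma~\ref{threefour} applies.

If $S$ is closed of genus $1$ or $2$, forgetting $\z$ shows that $e$ is pulled
back from $S\hq\Diff(S,\emptyset)\simeq\B\Mod(S,\{\mathrm{pt}\})$. In genus $1$
this is $\B\SL_2(\bZ)$, which is rationally acyclic. In genus $2$ we use (T1).

If $S=S^2$ and $n\geq3$, pass to the finite cover of $\B G$ on which the points
are ordered. This is injective on the rational cohomology of $E$. The group of
orientation preserving diffeomorphisms of $S^2$ fixing three given points is
contractible. So the sphere bundle becomes trivial, and $e$ is pulled back from
$S^2$.
\end{proof}

\subsection{Proofs of the splitting theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (c). In the exceptional cases a section of $\pi$ gives the left inverse.
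Otherwise $\B G\simeq\B\Mod(S,\z)$, and this is equivalent to a finite complex
if $S$ has boundary. By Lemma~\ref{vanish} and Proposition~\ref{lift}(i), the
identity of $\B G$ lifts to $\cN^+$. Now \eqref{factor} gives (a), with a
natural and multiplicative left inverse. Clearly (a) implies (b).

Assume that (c) fails, so that again $\B G\simeq\B\Mod(S,\z)$. Let
$\varepsilon\in H^4(\B G;\bQ)$ be the transfer of $e^2|_Z$ along the finite
covering $Z\to\B G$. Over $\B G^\delta$, the derivatives at the marked points
reduce the structure group of the vertical tangent bundle along $Z$ to
$L^\delta$. The class $e^2=p_1$ of a flat vector bundle is rationally zero by
Chern--Weil theory. Hence $\pi^*\varepsilon=0$.

It remains to see that $\varepsilon\neq0$. If $S$ is closed of genus $3$, then
$\varepsilon$ pulls back to $\sum_i\psi_i^2\in H^4(\cM_{3,n};\bQ)$, which is
nonzero by (T2). If $g\geq4$, embed $\Sigma_{4,1}$ in $S$ so that one marked
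point lies in its interior and the others lie outside it. The pullback of
$\varepsilon$ to $\B\Diff(\Sigma_{4,1},\{\mathrm{pt}\})\simeq U_4$ is $e^2$,
because the tangent planes at the other points are trivialized. This is nonzero
by Lemma~\ref{threefour}. So (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{push}]
For $S=S^2$, compose the left inverse of Theorem~\ref{main} with $\mathcal P^*$.
Otherwise the space $C_n(S)$ of unordered configurations in the interior of $S$
is a model for $\B\mathrm{Br}_n(S)$, and it is equivalent to a finite complex.
The homomorphism $\mathcal P$ is induced by the map $C_n(S)\to\B G$ that
classifies $C_n(S)\times S$ with its tautological marked points. Here $e$ is
pulled back from $S$, so $e^2=0$. Apply Proposition~\ref{lift}(i) and
\eqref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
The cases $g\leq1$ are exceptional. Let $g$ be $2$ or $3$, fix a degree $k$, and
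let $X$ be the $(k+1)$-skeleton of a model of $\B G\simeq\B\Mod(S)$ with finite
skeleta. We have $e^3=0$ rationally by (T1), so $X\to\B G$ lifts to $\cN^+$ by
Proposition~\ref{lift}(ii). Since $H^k(\B G;A)\to H^k(X;A)$ is an isomorphism,
\eqref{factor} gives a left inverse in degree $k$.
\end{proof}

\subsection{Passing to bordism}

\begin{proof}[Proof of Theorem~\ref{bordism}]
By Proposition~\ref{lift}(i), the class of the bundle in $\mathrm{MSO}_*(\B G)$
comes from $\mathrm{MSO}_*(\cN^+)$. The homology isomorphism
$\B G^\delta\to\cN^+$ is an isomorphism on oriented bordism, by the
Atiyah--Hirzebruch spectral sequence. So the class comes from
$\mathrm{MSO}_*(\B G^\delta)$. The last assertion is Lemma~\ref{vanish}.
\end{proof}

\section{Splitting with torsion coefficients in all dimensions}

We return to a manifold $M$ of any dimension $d\geq2$ and fix a prime $p$. We
use two standard consequences of the Serre spectral sequence.
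\begin{enumerate}[(S1)]
\item An $\bF_p$-homology isomorphism with simply connected target has
$\bF_p$-acyclic fiber.
\item A map with $\bF_p$-acyclic fibers is an isomorphism on cohomology with
coefficients in any local system on the target that is annihilated by a power
of $p$.
\end{enumerate}

\subsection{A flat approximation of $\B L$}
The next lemma is in the spirit of the locally finite approximations of
Friedlander and Mislin \cite{FM86}. We deduce it from the homology decomposition
of Jackowski, McClure and Oliver.

\begin{lem}\label{approx}
There is a map $Y\to\B\SO(d)^\delta$ such that the composite $Y\to\B L$ has
$\bF_p$-acyclic fiber.
\end{lem}

\begin{proof}
Put $H=\SO(d)$. A closed subgroup $P\subset H$ is \emph{$p$-stubborn} if its
identity component is a torus, $\pi_0P$ is a $p$-group, and $N_H(P)/P$ is finite
with no nontrivial normal $p$-subgroup. Let $\mathcal R$ be the category of
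orbits $H/P$ with $P$ $p$-stubborn, and $H$-maps. By \cite[Section 1]{JMO92},
the morphism sets of $\mathcal R$ are finite, and
\[
\hocolim_{H/P\in\mathcal R}\ (H/P)\hq H\longrightarrow\B H
\]
is an $\bF_p$-homology isomorphism. Since $\mathcal R$ is a discrete category,
we can forget the topology of the group and of the orbits, and define
\[
Y=\hocolim_{H/P\in\mathcal R}\ (H/P)^\delta\hq H^\delta
\longrightarrow\B H^\delta .
\]
On the object $H/P$, the map between the two diagrams is
$\B P^\delta\to\B P$. Its fiber is the same as for the identity component
$\bR^r/\bZ^r$ of $P$, namely the classifying space of the discrete group
$\bR^r$. This is $\bF_p$-acyclic. Hence $Y\to\B H\simeq\B L$ is an
$\bF_p$-homology isomorphism, and (S1) applies.
\end{proof}

\subsection{Fiberwise completion}
Write $B=\BSG_d$. The inclusion $\SO(d)^\delta\subset\cG$ gives maps
$Y\to\B\cG\to B$. Apply the fiberwise $\bF_p$-completion of Bousfield and Kan
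\cite[Chapter I, \S8]{BK72} over $\B L$. It yields a commutative square over
$\B L$
\[
\begin{array}{ccc}
Y&\longrightarrow&B\\
\downarrow&&\downarrow\\
Y'&\longrightarrow&B'
\end{array}
\]
whose vertical maps induce $\bF_p$-completion on the fibers. The completion of
an $\bF_p$-acyclic space is contractible, so $Y'\to\B L$ is a weak equivalence.
Since $F$ is $(d+1)$-connected, so is its completion $F'$, and $F\to F'$ is an
$\bF_p$-homology isomorphism \cite[Chapters I and VI]{BK72}.

\begin{lem}\label{complete}
The map $\cN(B,Y)\to\cN(B',Y)$ has $\bF_p$-acyclic fibers.
\end{lem}

\begin{proof}
The fiber $C$ of $B\to B'$ is the fiber of $F\to F'$. It is $d$-connected, and
it is $\bF_p$-acyclic by (S1). For $1\leq k\leq d$ the space $\Omega^{k-1}C$ is
simply connected. Applying (S1) to the inclusion of its base point, we see
inductively that $\Omega^kC$ is $\bF_p$-acyclic for all $k\leq d$.

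A fiber of the map in the lemma is the space of sections of a fibration over $M$
with fiber $C$, with prescribed values on $\partial M\cup\z$. Build $M$ from
$\partial M\cup\z$ by attaching finitely many cells of dimensions $k\leq d$.
Each attachment gives a restriction fibration between spaces of sections. Its
fibers are nonempty, because $C$ is $d$-connected, and are equivalent to
$\Omega^kC$. The lemma follows by induction on the cells.
\end{proof}

\begin{lem}\label{section}
The map $\cN(B',Y')\to\B G$ has a section.
\end{lem}

\begin{proof}
Let $E\to\B G$ be the universal bundle. Its vertical tangent bundle has a lift
to $Y'\simeq\B L$, unique up to homotopy. Composing with $Y'\to B'$ gives a lift
to $B'$ that comes with a lift to $Y'$ over $Z$. By uniqueness, its restriction
to $\B G\times\partial M$ is homotopic to the pullback of a single lift of
$TM|_{\partial M}$ to $B'$. That lift is homotopic to $\ell$, because $F'$ is
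$(d+1)$-connected and $\partial M$ has dimension $d-1$. Homotopy extension
relative to $Z$ now gives the boundary condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
The module $A$ is a finite direct sum of its primary components, so we may
assume that it is annihilated by a power of $p$. Consider the maps over $\B G$
\[
\B G^\delta\xrightarrow{\ m\ }\cN(B,\B\cG)\xleftarrow{\ i\ }\cN(B,Y)
\xrightarrow{\ q\ }\cN(B',Y').
\]
With coefficients in $A$, the map $m^*$ is an isomorphism by
Proposition~\ref{marked}. The map $q$ factors through $\cN(B',Y)$, and both
factors have $\bF_p$-acyclic fibers: the first by Lemma~\ref{complete}, the
second by Lemmas~\ref{change} and~\ref{approx}. So $q^*$ is an isomorphism by
(S2). If $\sigma$ is the section of Lemma~\ref{section}, then
\[
\sigma^*\circ(q^*)^{-1}\circ i^*\circ(m^*)^{-1}
\]
is a left inverse of $H^*(\B G;A)\to H^*(\B G^\delta;A)$.
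\end{proof}

\begin{proof}[Proof of Corollary~\ref{integral}]
We may assume that $(S,\z)$ is not exceptional. Then $\B G\simeq\B\Mod(S,\z)$,
and the first claim is Theorem~\ref{torsion}. Let $A$ be finitely generated as
an abelian group, and compute cohomology from a model with finite skeleta. The
cochain groups $C^k$ are then finitely generated. Let $x\in C^k$ be a cocycle
whose class is killed by $\pi^*$. By the first claim, applied to $A/NA$, we have
$x\in\delta C^{k-1}+NC^k$ for every $N\geq1$. So the image of $x$ in the
finitely generated abelian group $C^k/\delta C^{k-1}$ is divisible by every
positive integer, and is therefore zero.
\end{proof}

\end{document}
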